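\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introThm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ns}{\mathbb{Z}_{>0}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Character Identities From Determinant Formulae]{Affine-Virasoro Character Identities From Determinant Formulae}
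\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and M\"oller showed that a change of grading turns the characters of the admissible $\hat\sl_2$-modules of level $-2+q/p$ into characters of the $(q,3p)$-minimal model. Their proof rests on the character formulae of Kac-Wakimoto and Feigin-Fuchs. We give a proof that needs neither formula and no theta functions.

In suitable coordinates, the Kac-Kazhdan determinant and the Kac determinant have the same vanishing factors. A short argument in linear algebra, common to both Lie algebras, then recovers the irreducible character from these factors. This treats the admissible and near-admissible levels together and determines all highest weights at these levels for which the identity holds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The affine vertex operator algebras for $\sl_2$ and the Virasoro vertex operator algebras have closely parallel representation theories. Adamovi\'c and M\"oller \cite{AM26}, extending an example from \cite{BN22}, found that many of their irreducible modules even have equal graded dimensions once the affine side is regraded. The purpose of this note is to prove their result by more elementary means.

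\medskip

\noindent\emph{Character Identities.} Let $p,q\in\Ns$ with $(q,3p)=1$, and for $\mu\in\C$ set
\begin{equation}\label{eq:data}
k=-2+\frac qp,\qquad c_{q,3p}=13-\frac{2q}{p}-\frac{18p}{q},\qquad h(\mu)=\frac{3p\mu(\mu+2)}{4q}-\frac\mu2.
\end{equation}

\begin{introThm}
If $p\mu\in\Z$, then
\begin{equation*}
\ch^*_{L_k(\mu)}(z^{-1/2},z^3)=\ch^*_{L^-_k(-\mu)}(z^{1/2},z^3)=\ch^*_{L_\Vir(c_{q,3p},h(\mu))}(z).
\end{equation*}
\end{introThm}

For $q\geq2$ and the finitely many admissible weights $\mu$, this is the main result of \cite{AM26} (Propositions~3.6 and~3.8 there); see Corollary~\ref{cor:adm}. For $q=1$ and $\mu\in\N$, it is their identity at near-admissible levels. If $p\mu\notin\Z$, the identity holds exactly when $3p\mu\notin\Z$; see Proposition~\ref{prop:rest}. This corrects a secondary statement in \cite{AM26}.

\medskip

\noindent\emph{Earlier Proofs.} The proof in \cite{AM26} substitutes into the Kac-Wakimoto formula \cite{KW88} and rearranges the theta series into the minimal-model characters \cite{FF84,Roc85}. The rearrangement is brief, and the work lies in the two quoted theorems. Each has its own theory, built on top of a determinant formula: category~$\mathcal O$ and integral Weyl groups for the first, and the submodule structure of Virasoro Verma modules for the second (see \cite{Ast97,IK11}). Another route, sketched in \cite[Remark~3.4]{AM26}, combines equivalences of blocks \cite{Fie06}, BGG resolutions \cite{Ara14} and Drinfeld-Sokolov reduction. The higher-rank identities at boundary admissible levels in \cite{Jia26} also start from known characters.

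\medskip

\noindent\emph{Determinants.} We compare the two sides already at the level of the determinants. Both are products of linear factors $y-a+bt$ with $a,b\in\Z$ and $ab>0$, and the affine determinant keeps just the factors with $b\equiv1\pmod3$. At the weights in the theorem, every vanishing factor satisfies this congruence.

It remains to see that the vanishing factors determine the character. Dividing out the first singular vector gives a lower bound for the character, and the same bound at one other weight gives the matching upper bound. Beyond the basic properties of Verma modules and the Sugawara operator $L_0$, we quote only the two determinant formulae. No character formula for irreducible modules, resolution, embedding diagram or functor enters, and there is no induction.

\medskip

\noindent\emph{Related Work.} The regrading, the matching of highest weights and the identity for Verma modules are taken from \cite{AM26}, where it is also observed that the two generating singular vectors have matching degrees. The tool in Lemma~\ref{lem:quotient} is classical: it is an easy case of Jantzen's sum formula for a quotient of two Verma modules \cite{Jan79}, which we prove directly. The closest earlier work in method is that of Rocha-Caridi and Wallach \cite{RW83}, who applied this sum formula to Kac-Moody algebras of rank two and drew a precise analogy with the Witt algebra. For its use with the Virasoro algebra, see \cite{FF84,IK11}. Our contribution is the factor-by-factor comparison of the two determinants and the resulting single proof of the identities.

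\subsection*{Notation}

We write $L_k(\mu)$ for the irreducible highest-weight $\hat\sl_2$-module of level~$k$ whose highest-weight vector has $h_0$-eigenvalue $\mu$. Its twist by the automorphism $e_n\leftrightarrow f_n$, $h_n\mapsto-h_n$ is the lowest-weight module $L^-_k(-\mu)$. The irreducible Virasoro module of central charge $c$ and highest weight $h$ is $L_\Vir(c,h)$. The characters are $\ch^*_X(w,z)=\tr_Xw^{h_0}z^{L_0}$ and $\ch^*_X(z)=\tr_Xz^{L_0}$, respectively.

Inequalities between series are meant coefficientwise. The number of partitions of $N$ is $P(N)$, with $P(N)=0$ for $N<0$. Statement numbers in \cite{AM26} refer to the arXiv version.

\section{Verma Modules and Their Determinants}\label{sec:verma}

In this section, we recall the two determinant formulae and write them in the same coordinates.

Let $\n_-\oplus\h\oplus\n_+$ be the triangular decomposition of $\hat\sl_2$ or of the Virasoro algebra. A \emph{singular vector} is a nonzero $\h$-eigenvector annihilated by $\n_+$. A Verma module is free of rank one over $U(\n_-)$. It carries a symmetric form with $(xv,v')=(v,x^\dagger v')$, where $e_n^\dagger=f_{-n}$, $h_n^\dagger=h_{-n}$ and $L_n^\dagger=L_{-n}$, normalised to be $1$ on the generator. Distinct weight spaces are orthogonal, and the radical is the maximal proper submodule.

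On each side, we label highest weights by \emph{parameters} $(t,y)\in\C^\times\times\C$ and choose a grading operator $D$ whose eigenvalue on the highest-weight vector is
\begin{equation*}
\Delta(y)\coloneqq\frac{y^2-(1-t)^2}{4t}.
\end{equation*}
Vectors of $D$-eigenvalue $\Delta(y)+N$ are said to have \emph{degree} $N$.

\subsection{Affine Lie Algebra}

We set
\begin{equation*}
k=3t-2,\qquad\mu=y+t-1,\qquad D=3L_0-h_0/2.
\end{equation*}
The Sugawara operator $L_0$ acts on the highest-weight vector by $\mu(\mu+2)/(4(k+2))$, so $D$ acts by $\mu(\mu+2-2t)/(4t)=\Delta(y)$. The basis vectors $f_{-j}$ ($j\geq0$), $e_{-j}$ and $h_{-j}$ ($j\geq1$) of $\n_-$ raise the degree by $3j+1$, $3j-1$ and $3j$. We assign these degrees to the corresponding positive roots $\alpha+j\delta$, $-\alpha+j\delta$ and $j\delta$. Every positive integer occurs exactly once.

By the Kac-Kazhdan formula \cite[Theorem~1]{KK79}, the determinant of the form on the weight space $\lambda-\nu$ of the Verma module of highest weight $\lambda$ is a nonzero constant times
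\begin{equation*}
\prod_{\beta>0}\prod_{n\geq1}\Bigl((\lambda+\rho,\beta)-\frac n2(\beta,\beta)\Bigr)^{\dim U(\n_-)_{n\beta-\nu}}.
\end{equation*}
Here $(\alpha,\alpha)=2$, $(\lambda+\rho,\alpha)=y+t$ and $(\lambda+\rho,\delta)=3t$. The root $j\delta$ gives the factor $3jt$. The root $\beta=\pm\alpha+j\delta$ gives
\begin{equation*}
\pm y+t\deg\beta-n=\pm(y-a+bt)\qquad\text{with}\qquad(a,b)=\pm(n,\deg\beta),
\end{equation*}
and $b=1\pm3j$ runs once through $1+3\Z$. Summed over all $\nu$ of degree $N$, the exponent of this factor is $P(N-ab)$.

\subsection{Virasoro Algebra}

We set
\begin{equation*}
c=13-6t-6/t,\qquad h=\Delta(y),\qquad D=L_0.
\end{equation*}
Again, $\n_-$ has one basis vector in every positive degree. By the Kac formula \cite{Kac79,FF82} (see also \cite[Lecture~8]{KR87}), the determinant of the form in degree $N$ is a nonzero constant times
\begin{equation*}
\prod_{a,b\geq1}\bigl(h-\Delta(a-bt)\bigr)^{P(N-ab)}=\prod_{a,b\geq1}\Bigl(\frac{(y-a+bt)(y+a-bt)}{4t}\Bigr)^{P(N-ab)}.
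\end{equation*}

\subsection{Common Description}

On either side, let $M(y)$ be the Verma module with parameters $(t,y)$, let $L(y)$ be its irreducible quotient, and write $\ch X\coloneqq\tr_Xz^D$. For affine modules this is $\ch^*_X(z^{-1/2},z^3)$. We collect what we have found:

\begin{prop}\label{prop:det}
On both sides, $\ch M(y)$ equals $m(y)\coloneqq\sum_{N\geq0}P(N)z^{\Delta(y)+N}$. Up to a nonzero constant and a power of $t$, the Gram determinant of a Poincar\'e-Birkhoff-Witt basis in degree $N$ is
\begin{equation*}
\prod_{(a,b)}(y-a+bt)^{P(N-ab)}.
\end{equation*}
The product is over all $(a,b)\in\Z^2$ with $ab>0$ for the Virasoro algebra, and over those among them with $b\equiv1\pmod3$ for $\hat\sl_2$.
\end{prop}

If $y=a-bt$, then $y-2a=-a-bt$, and therefore
\begin{equation}\label{eq:reflect}
\Delta(y-2a)=\Delta(y)+ab.
\end{equation}

\begin{lem}\label{lem:weight}
Let $y=a-bt\notin\Z$ with $a,b\in\Z$. A singular vector of degree $ab$ in a quotient of $M(y)$ has parameters $(t,y-2a)$.
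\end{lem}
\begin{proof}
Its parameters $(t,y')$ satisfy $\Delta(y')=\Delta(y)+ab$, so $y'=\pm(y-2a)$ by \eqref{eq:reflect}. For the Virasoro algebra, both signs give the same weight. For $\hat\sl_2$ we have $y'\in y+2\Z$, so the minus sign would force $y\in\Z$.
\end{proof}

\section{Character Identities}\label{sec:identities}

We now show that $\ch L(y)$ is given on both sides by the same expression in the vanishing factors. Fix $p,q\in\Ns$ with $(q,3p)=1$ and let $t=q/(3p)$. Then $k$, $c$ and $\Delta(y)=h(\mu)$ are as in \eqref{eq:data}, and $p\mu\in\Z$ means that $y$ lies in
\begin{equation*}
Y\coloneqq\tfrac1p\Z-t.
\end{equation*}
Neither $t$ nor $2t$ lies in $\frac1p\Z$. Hence $Y$ contains no integer, and distinct elements of $Y$ have distinct absolute values. We order $Y$ by absolute value.

\subsection{Vanishing Factors}\label{sec:factors}

Let $y\in Y$. The equation $y=a-bt$ reads $3py=3pa-qb$, where $3py$ is an integer congruent to $-q$ modulo~$3$. Its integer solutions $(a,b)$ therefore form a coset of $\Z(q,3p)$, and \emph{all of them satisfy $b\equiv1\pmod3$}. So on both sides, the factors in Proposition~\ref{prop:det} that vanish at $(t,y)$ are indexed by the same set
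\begin{equation*}
S(y)\coloneqq\{(a,b)\in\Z^2\mid y=a-bt,\ ab>0\}.
\end{equation*}

Let $A=y+2q\Z$. As $(a,b)$ runs through all integer solutions, $y-2a$ runs once through a coset $B\subseteq Y$ of $2q\Z$. This coset depends only on $A$. The same construction applied to $B$ returns $A$, because $y-2a=(-a)-bt$. By \eqref{eq:reflect}, $ab>0$ holds exactly when $|y-2a|>|y|$. Thus the series
\begin{equation*}
J(y)\coloneqq\sum_{(a,b)\in S(y)}m(y-2a)=\sum_{y'\in B,\ |y'|>|y|}m(y')
\end{equation*}
counts the vanishing factors: its coefficient of $z^{\Delta(y)+N}$ is $\sum_{S(y)}P(N-ab)$. Let $y^+$ and $y^\circ$ be the first and second element of $B$ after $y$, and define
\begin{equation*}
E(y)\coloneqq J(y)-m(y^+)-J(y^+),\qquad F(y)\coloneqq m(y)-J(y)+J(y^+).
\end{equation*}
These series do not depend on the Lie algebra. The lowest term of $F(y)$ is $z^{\Delta(y)}$.

\begin{lem}\label{lem:order}
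If $A=B$, then $E(y)=0$. Otherwise, $E(y)=F(y^\circ)$.
\end{lem}
\begin{proof}
If $A=B$, then $J(y)=m(y^+)+J(y^+)$. Otherwise, let $\xi<\eta$ be the least absolute values attained on the two cosets. Then $0<\xi<\eta<q$, and the absolute values on $A\cup B$ are
\begin{equation*}
\xi<\eta<2q-\eta<2q-\xi<2q+\xi<2q+\eta<4q-\eta<\cdots.
\end{equation*}
After the first element, the two cosets thus alternate in pairs. So $y^+,y^\circ$ is one of these pairs, and the next element is $(y^\circ)^+\in A$. This gives $J(y^+)=J(y^\circ)$ and $J(y)=m(y^+)+m(y^\circ)+J((y^\circ)^+)$, which together are the assertion.
\end{proof}

\subsection{The First Singular Vector}

We use the following fact twice. If a square matrix over a ring of formal power series has corank $n$ at the origin, then its determinant vanishes there to order at least $n$. Indeed, after a constant change of basis, $n$ of its columns vanish at the origin.

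\begin{lem}\label{lem:quotient}
Let $y\in Y$. On either side, $M(y)$ has a proper submodule isomorphic to $M(y^+)$, and the kernel $R(y)$ of $M(y)/M(y^+)\to L(y)$ satisfies $\ch R(y)\leq E(y)$. Moreover, the same powers of $z$ occur in $\ch R(y)$ and in $E(y)$.
\end{lem}
\begin{proof}
Write $y^+=y-2a$ with $(a,b)\in S(y)$, and set $d=ab$. All other $(a',b')\in S(y)$ have $a'b'>d$ and $b'\neq b$. Let $\tilde M$ be the Verma module over $\C[[u,\eps]]$ with parameters $(t+u,y-bu+\eps)$. By Proposition~\ref{prop:det}, its Gram determinant in degree $N$ is a unit times
\begin{equation}\label{eq:deformed}
\prod_{(a',b')\in S(y)}\bigl(\eps+(b'-b)u\bigr)^{P(N-a'b')}.
\end{equation}

\emph{The submodule.} The product \eqref{eq:deformed} is $1$ for $N<d$ and $\eps$ for $N=d$. So the radical of $M(y)$ in degree $d$ is spanned by a single weight vector $v_0$. Extend $v_0$ to a basis of weight vectors in that degree. The other basis vectors have an invertible Gram matrix in $\tilde M$. Projecting $v_0$ to their orthogonal complement gives a weight vector $v\in\tilde M$ that lifts $v_0$. Then $(v,v)$ is a unit times $\eps$, and $v$ pairs with all of $\tilde M$ into multiples of $\eps$. By contravariance, so does $\n_+v$. As the Gram matrices below degree $d$ are invertible, $\n_+v\subseteq\eps\tilde M$.

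In particular, $v_0$ is singular, with parameters $(t,y^+)$ by Lemma~\ref{lem:weight}. It generates a copy of $M(y^+)$ because $U(\n_-)$ has no zero divisors. Likewise, $v$ is singular modulo~$\eps$, with parameters $(t+u,y^+-bu)$. For the Virasoro algebra this follows from \eqref{eq:reflect} at $t+u$, and for $\hat\sl_2$ the $h_0$-weight of $v$ is shifted by the same integer $-2a$ as that of $v_0$.

\emph{The quotient.} Let $X_1,\dots,X_n$, with $n=P(N-d)$, be the Poincar\'e-Birkhoff-Witt monomials of degree $N-d$. The vectors $X_iv$, together with lifts of a basis of $M(y)/M(y^+)$ in degree $N$, form a basis of $\tilde M$ in degree $N$, since they do so at $u=\eps=0$. We have $X_i^\dagger X_jv\equiv G_{ij}v\pmod{\eps\tilde M}$, where $G$ is the Gram matrix in degree $N-d$ for the parameters $(t+u,y^+-bu)$. Our basis therefore has a Gram matrix of the form
\begin{equation*}
\begin{pmatrix}(v,v)G+O(\eps^2)&O(\eps)\\O(\eps)&H+O(\eps)\end{pmatrix}
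\end{equation*}
with $H$ a matrix over $\C[[u]]$. Divide the first $n$ rows by $\eps$ and set $\eps=0$. The result is block triangular. By \eqref{eq:deformed}, the order of $\det G\det H$ in $u$ is then the coefficient of $z^{\Delta(y)+N}$ in $J(y)-m(y^+)$.

The noninvertible factors of $\det G$ are $(b'-b)u$ for $(a',b')\in S(y^+)$. None of them is zero, as $b'=b$ would give $a'=-a$ and $a'b'<0$. So the order of $\det G$ is the coefficient of $z^{\Delta(y)+N}$ in $J(y^+)$, and the order of $\det H$ is its coefficient in $E(y)$.

At $u=0$, the matrix $H$ is the Gram matrix of $M(y)/M(y^+)$ in degree $N$, whose corank is the dimension of $R(y)$ in that degree. This corank is at most the order of $\det H$, and it is zero only if that order is zero.
\end{proof}

\subsection{Irreducible Modules}

The two lemmas combine to give the main result.

\begin{thm}\label{thm:main}
Let $p,q\in\Ns$ with $(q,3p)=1$, and let $k$, $c_{q,3p}$ and $h(\mu)$ be as in \eqref{eq:data}. If $p\mu\in\Z$, then
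\begin{equation*}
\ch^*_{L_k(\mu)}(z^{-1/2},z^3)=\ch^*_{L^-_k(-\mu)}(z^{1/2},z^3)=\ch^*_{L_\Vir(c_{q,3p},h(\mu))}(z).
\end{equation*}
\end{thm}
\begin{proof}
The twist defining $L^-_k(-\mu)$ fixes $L_0$ and negates $h_0$, which gives the first equality. For the second, it suffices to show that $\ch L(y)=F(y)$ on either side. By Lemma~\ref{lem:quotient}, for every $y\in Y$,
\begin{equation}\label{eq:lower}
\ch L(y)=m(y)-m(y^+)-\ch R(y)\geq m(y)-m(y^+)-E(y)=F(y).
\end{equation}
If $E(y)=0$, then $R(y)=0$ and equality holds. Otherwise, $E(y)=F(y^\circ)$ by Lemma~\ref{lem:order}, so the lowest $D$-eigenvalue on $R(y)$ is $\Delta(y^\circ)$ by Lemma~\ref{lem:quotient}. A weight vector of $R(y)$ with this eigenvalue is singular and has parameters $(t,y^\circ)$ by Lemma~\ref{lem:weight}. Hence $L(y^\circ)$ is a subquotient of $R(y)$. Applying \eqref{eq:lower} to $y^\circ$, we get
\begin{equation*}
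\ch R(y)\geq\ch L(y^\circ)\geq F(y^\circ)=E(y).
\end{equation*}
So \eqref{eq:lower} is an equality in this case too.
\end{proof}

\subsection{Admissible Case}

The highest weights of the $(q,3p)$-minimal model are $h^{q,3p}_{a,b}=\Delta(a-bt)$ for $0<a<q$ and $0<b<3p$. The weight $\mu_{r,s}=r-qs/p$ lies in $\frac1p\Z$ and has $y=(r+1)-(3s+1)t$. Theorem~\ref{thm:main} thus contains the identities of \cite{AM26} at admissible levels:

\begin{cor}\label{cor:adm}
Let $q\geq2$ and $p\geq1$ be coprime with $3\nmid q$. For integers $0\leq r\leq q-2$ and $0\leq s\leq p-1$,
\begin{align*}
\ch^*_{L_{-2+q/p}(\mu_{r,s})}(z^{-1/2},z^3)&=\ch^*_{L^-_{-2+q/p}(-\mu_{r,s})}(z^{1/2},z^3)\\
&=\ch^*_{L_\Vir(c_{q,3p},h^{q,3p}_{r+1,3s+1})}(z).
\end{align*}
Equivalently, there are linear isomorphisms from the two affine modules to the Virasoro module that send $(h_0,L_0)$-weight $(f,n)$ to $L_0$-weight $3n-f/2$ and $3n+f/2$, respectively.
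\end{cor}

\begin{rem}
For these weights, $A\neq B$ and every integer solution of $y=a-bt$ has $ab>0$. So $y$ is the first element of $A\cup B$, and $\ch L(y)=F(y)$ becomes
\begin{equation}\label{eq:classical}
\ch L(y)=\sum_{y'\in A}m(y')-\sum_{y'\in B}m(y').
\end{equation}
On the Virasoro side, this is the formula of \cite{FF84,Roc85}, obtained here as a by-product.

A reader who takes both classical character formulae for granted needs only our coordinates. The formula of \cite{KW88} is the alternating sum of Verma characters over the shifted orbit of the integral Weyl group. The reflections in this group are $y'\mapsto-y'-2bt$ for $b\in3s+1+3p\Z$. Its even and odd elements therefore move $y$ through $A$ and $B$, respectively, and the sum is \eqref{eq:classical} term by term (cf.\ \cite[Remark~3.4]{AM26}).
\end{rem}

\subsection{Near-Admissible Case and Remaining Weights}

For $q=1$ and $\mu=r\in\N$ we have $h(\mu)=\Delta(r+1-t)$. Here Theorem~\ref{thm:main} is the identity between $L_{-2+1/p}(r)$ and $L_\Vir(c_{1,3p},h^{1,3p}_{r+1,1})$ in \cite[Propositions~3.11 and~3.13]{AM26}. For every $q$, the weights not covered by the theorem are settled directly by the determinants.

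\begin{prop}\label{prop:rest}
Let $p,q\in\Ns$ with $(q,3p)=1$, and let $\mu\in\C$ with $p\mu\notin\Z$. Then the identity in Theorem~\ref{thm:main} holds if and only if $3p\mu\notin\Z$. In that case, both Verma modules are irreducible.
\end{prop}
\begin{proof}
An integer solution of $y=a-bt$ with $b\equiv1\pmod3$ would put $y$ in $Y$. So the affine Verma module is irreducible by Proposition~\ref{prop:det}, and the identity holds exactly when the Virasoro Verma module is irreducible as well. Now $y=a-bt$ has an integer solution if and only if $3p\mu\in\Z$. Adding a large multiple of $(q,3p)$ to a solution gives one with $ab>0$.
\end{proof}

\begin{rem}
For $q=1$, Propositions~3.11 and~3.13 of \cite{AM26} also state the identity for all $\mu\in\C\setminus\N$. The weights in $\frac1{3p}\Z\setminus\frac1p\Z$ have to be excluded there. For example, $\mu=-2+2/(3p)$ gives $h(\mu)=0$. The coefficient of $z$ is then $0$ for the Virasoro vacuum module, but $1$ on the affine side, where $f_0$ does not annihilate the highest-weight vector. The identities for admissible weights and for $\mu\in\N$ are not affected.
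\end{rem}

\begin{thebibliography}{KW88}

\bibitem[AM26]{AM26}
D.~Adamovi\'c and S.~M\"oller.
Character identities between affine and Virasoro vertex operator algebra modules.
\emph{Math. Z.}, 313, article~87, 2026. arXiv:2511.20121.

\bibitem[Ara14]{Ara14}
T.~Arakawa.
Two-sided BGG resolutions of admissible representations.
\emph{Represent. Theory}, 18:183--222, 2014.

\bibitem[Ast97]{Ast97}
A.~Astashkevich.
On the structure of Verma modules over Virasoro and Neveu-Schwarz algebras.
\emph{Comm. Math. Phys.}, 186:531--562, 1997. arXiv:hep-th/9511032.

\bibitem[BN22]{BN22}
M.~Buican and T.~Nishinaka.
$\mathcal N=4$ SYM, Argyres-Douglas theories, and an exact graded vector space isomorphism.
\emph{J. High Energy Phys.}, 2022(4):028, 2022.

\bibitem[FF82]{FF82}
B.~L. Feigin and D.~B. Fuchs.
Invariant skew-symmetric differential operators on the line and Verma modules over the Virasoro algebra.
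\emph{Funct. Anal. Appl.}, 16:114--126, 1982.

\bibitem[FF84]{FF84}
B.~L. Feigin and D.~B. Fuchs.
Verma modules over the Virasoro algebra.
In \emph{Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 230--245. Springer, 1984.

\bibitem[Fie06]{Fie06}
P.~Fiebig.
The combinatorics of category $\mathcal O$ over symmetrizable Kac-Moody algebras.
\emph{Transform. Groups}, 11:29--49, 2006.

\bibitem[IK11]{IK11}
K.~Iohara and Y.~Koga.
\emph{Representation Theory of the Virasoro Algebra}.
Springer, 2011.

\bibitem[Jan79]{Jan79}
J.~C. Jantzen.
\emph{Moduln mit einem h\"ochsten Gewicht}.
Lecture Notes in Math. 750. Springer, 1979.

\bibitem[Jia26]{Jia26}
H.~Jiang.
Infinite index identities for Argyres-Douglas theories and graded vector space isomorphisms for VOAs.
arXiv:2611.18198, 2026.

\bibitem[Kac79]{Kac79}
V.~G. Kac.
Contravariant form for infinite-dimensional Lie algebras and superalgebras.
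In \emph{Group Theoretical Methods in Physics}, Lecture Notes in Phys. 94, pages 441--445. Springer, 1979.

\bibitem[KK79]{KK79}
V.~G. Kac and D.~A. Kazhdan.
Structure of representations with highest weight of infinite-dimensional Lie algebras.
\emph{Adv. Math.}, 34:97--108, 1979.

\bibitem[KR87]{KR87}
V.~G. Kac and A.~K. Raina.
\emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}.
World Scientific, 1987.

\bibitem[KW88]{KW88}
V.~G. Kac and M.~Wakimoto.
Modular invariant representations of infinite-dimensional Lie algebras and superalgebras.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 85:4956--4960, 1988.

\bibitem[Roc85]{Roc85}
A.~Rocha-Caridi.
Vacuum vector representations of the Virasoro algebra.
In \emph{Vertex Operators in Mathematics and Physics}, Math. Sci. Res. Inst. Publ. 3, pages 451--473. Springer, 1985.

\bibitem[RW83]{RW83}
A.~Rocha-Caridi and N.~R. Wallach.
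Highest weight modules over graded Lie algebras: resolutions, filtrations and character formulas.
\emph{Trans. Amer. Math. Soc.}, 277:133--162, 1983.

\end{thebibliography}

\end{document}
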